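\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage[margin = 1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\title{\vspace{-0.7cm}Common graphs with given chromatic number\\ and optimal average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is \emph{$k$-common} if the uniformly random $k$-edge-colouring of a large complete graph has asymptotically the fewest monochromatic copies of $H$.
We determine how sparse such graphs can be: for all $k\geq 2$ and $\ell\geq 3$, the infimum of $(e(H)-1)/(v(H)-1)$ over connected $k$-common graphs with chromatic number $\ell$ is $\log(\ell-1)/\log\frac{k}{k-1}$.
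For two colours, this shows that an obstruction found by Fox is sharp for every chromatic number.
For many colours, it shows that the average degree needed by a connected non-bipartite $k$-common graph is $(2\ln 2)k+O(1)$, where Kr\'al', Noel, Norin, Volec, and Wei had a lower bound of order $k/\log k$.
\end{abstract}

\section{Introduction}

The \emph{Ramsey multiplicity constant} $c_k(H)$ of a graph $H$ is the limit, as $n\to\infty$, of the smallest proportion of copies of $H$ that are monochromatic in a $k$-edge-colouring of $K_n$.
Colouring at random shows that $c_k(H)\leq k^{1-e(H)}$. The graph $H$ is \emph{$k$-common} if equality holds, and simply \emph{common} if this happens for $k=2$.
The triangle is common by a theorem of Goodman~\cite{G59}. The conjectures that the same holds for all cliques~\cite{E62} and for all graphs~\cite{BR80} were refuted by Thomason~\cite{T89} and by Sidorenko~\cite{S89}.

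For a long time, it was hard to find examples that are far from bipartite.
The first common graph with chromatic number four appeared in~\cite{HHKNR12}. The first non-bipartite $k$-common graphs with $k\geq3$ are due to Kr\'al', Noel, Norin, Volec, and Wei~\cite{KNNVW22}.
Kr\'al', Volec, and Wei~\cite{KVW22} then obtained connected $k$-common graphs with any chromatic number, and Ko and Lee~\cite{KL22} showed that common graphs can have large chromatic number and large connectivity at once.

On the other hand, sparse non-bipartite graphs tend to be uncommon.
Jagger, \v{S}\v{t}ov\'{i}\v{c}ek, and Thomason~\cite{JST96} showed that every non-bipartite graph becomes uncommon when a large pendant tree is added.
Fox~\cite[Lemma~2.1]{F08} observed that the Tur\'an colouring forces a connected common graph with chromatic number $\ell$ to have average degree at least about $2\log_2(\ell-1)$.
For more colours, it was shown in~\cite{KNNVW22} that a connected non-bipartite $k$-common graph with average degree $d$ has $k<\lceil 2d\log_2 d\rceil$.
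The constructions above do not match these bounds, since their proofs rely on a complete bipartite subgraph that is very large in terms of all the other parameters.
This leaves the problem of how sparse a $k$-common graph with chromatic number $\ell$ can be. It is implicit in these papers, although we have not seen it stated formally.
To our knowledge, the answer was known only for $k=2$ and $\ell=3$, where odd cycles are common~\cite{S89}.
We give the answer for all $k$ and $\ell$. Put
\[
    \alpha(k,\ell):=\frac{\log(\ell-1)}{\log k-\log(k-1)}.
\]

\begin{theorem}\label{main}
Let $k\geq 2$ and $\ell\geq 3$ be integers.
\begin{enumerate}[(i)]
    \item Every connected $k$-common graph $H$ with $\chi(H)\geq\ell$ satisfies $e(H)-1\geq\alpha(k,\ell)\,(v(H)-1)$.
    \item For every real $\alpha>\alpha(k,\ell)$, there are triangle-free $\lfloor\alpha\rfloor$-connected $k$-common graphs $H_1,H_2,\ldots$ with chromatic number $\ell$ such that $v(H_m)\to\infty$ and $e(H_m)/v(H_m)\to\alpha$.
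\end{enumerate}
\end{theorem}

Part (i) is Fox's bound when $k=2$ and a short variation on it otherwise, so the substance lies in~(ii).
A graph with average degree $d$ has $(e(H)-1)/(v(H)-1)\leq (d+1)/2$. Hence the infimum of the average degrees of connected $k$-common graphs with chromatic number $\ell$ lies between $2\alpha(k,\ell)-1$ and $2\alpha(k,\ell)$. For $\ell=3$, it is $(2\ln 2)k+O(1)$.

The same proof determines, on the exponential scale, the largest possible Ramsey multiplicity on both sides of the threshold.

\begin{theorem}\label{rate}
Let $k\geq 2$ and $\ell\geq 3$ be integers and let $\alpha\geq 1$.
If $H_1,H_2,\ldots$ are connected graphs with chromatic number $\ell$ such that $v(H_m)\to\infty$ and $e(H_m)/v(H_m)\to\alpha$, then
\[
    \limsup_{m\to\infty}c_k(H_m)^{1/v(H_m)}\leq\min_{0\leq j<k}(\ell-1)^{-j}(k-j)^{-\alpha}.
\]
Moreover, there is such a sequence of triangle-free $\lfloor\alpha\rfloor$-connected graphs for which $c_k(H_m)^{1/v(H_m)}$ converges to the right-hand side.
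\end{theorem}

The $j$-th term comes from a colouring in which $j$ colours are $(\ell-1)$-partite and the others are random. As $\alpha$ drops past $\alpha(k,\ell),\alpha(k-1,\ell),\ldots$, the colours become multipartite one at a time.
At the sparse end with two colours, Fox and Wigderson~\cite{FW23} proved an exact result: the Tur\'an colouring is optimal for certain graphs with many pendant edges.

Our starting point is the idea of Ko and Lee~\cite{KL22} that books preserve the chromatic number and, by Jensen's inequality, also preserve lower bounds on densities. They use books to raise connectivity, whereas we mainly use them to lower the average degree.
The shape of our graphs, with a high-chromatic piece joined by a long path to a large bipartite piece, comes from~\cite{KVW22}. The separate treatment of colourings close to and far from the random one follows~\cite{KNNVW22,KVW22}.
The sharp constant needs two further ingredients: a high-chromatic piece built from the fractional version of Hedetniemi's conjecture, proved by Zhu~\cite{Z11}, and a reweighting argument that handles all the colours together.

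\section{Proof of the main theorems}

We work with graph limits and refer to~\cite{L12} for background.
A \emph{kernel} is a bounded symmetric measurable function $W$ on $[0,1]^2$, and a \emph{graphon} is a kernel with values in $[0,1]$. Write $\mu$ for the Lebesgue measure. The \emph{density} of $H$ in $W$ is
\[
    t(H,W):=\int\prod_{uv\in E(H)}W(x_u,x_v)\,d\mu^{V(H)}.
\]
Fixing some of the variables and integrating over the rest gives a \emph{rooted density}.
A \emph{$k$-colouring} is a tuple $(W_1,\ldots,W_k)$ of graphons with sum $1$, and it is \emph{random} if $W_i=1/k$ almost everywhere for each $i$. The constant $c_k(H)$ is the infimum of $\sum_i t(H,W_i)$ over all $k$-colourings.

We need two standard facts. First, every sequence of $k$-colourings has a subsequence that \emph{converges} to a $k$-colouring, in the sense that the density of each graph in each colour converges \cite[Section~17.1]{L12}. Second, for every $\delta>0$ there is $N$ such that, for every graphon $W$, the $W$-random graph on $N$ vertices has cut distance less than $\delta$ from $W$ with positive probability \cite[Lemma~10.16]{L12}.

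\medskip

The upper bounds on $c_k(H)$ come from stopping the product colouring of~\cite{JST96} after $j$ steps, where $0\leq j<k$.
Split $[0,1]$ into equal parts indexed by $\{1,\ldots,\ell-1\}^j$. Between two parts, use colour $i$ if their indices first differ in the $i$-th coordinate. Inside each part, give weight $1/(k-j)$ to each of the remaining colours.
Let $H$ be connected with $\chi(H)\geq\ell$. The first $j$ colours are $(\ell-1)$-partite, so every monochromatic copy of $H$ lies inside a part. Thus,
\begin{align}\label{upper}
    c_k(H)\leq(\ell-1)^{j(1-v(H))}(k-j)^{1-e(H)}.
\end{align}
This proves the inequality in Theorem~\ref{rate}. Comparing the case $j=1$ with $k^{1-e(H)}$ proves Theorem~\ref{main}(i).

\medskip

We turn to the construction. Let $R$ be a connected graph with a distinguished leaf $z$, to be chosen later.
The \emph{$q$-book} of a graph along an independent set consists of $q$ copies of the graph glued along that set.
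The \emph{$q$-bookpile} $R(q)$ of~\cite{KL22} is obtained by going through the vertices $v$ of $R$ and taking, at each step, the $q$-book of the current graph along the set of all copies of $v$.
It contains $R$, each vertex of $R$ has the same number of copies in it, and sending copies to their originals is a homomorphism to $R$.
By~\cite[Theorem~2.2]{KL22}, for every $s$ there is $q$ such that $R(q)$ is $s$-connected.

Fix a rational number $\alpha>1$. Let $a:=\lfloor\alpha\rfloor$ and let $n$ be a positive integer such that $n':=(\alpha-a)n$ is an integer.
Let $B$ be an $(a+1)v(R)$-connected bookpile of $R$. It has more than $(a+1)v(R)$ vertices, so we may choose distinct copies $z_1,\ldots,z_{a+1}$ of $z$ in $B$.
A \emph{page} consists of $n$ new vertices, of which $n'$ are joined to $z_1,\ldots,z_{a+1}$ and the rest to $z_1,\ldots,z_a$. Let $G_m$ be the graph obtained from $B$ by adding $m$ pages. Then
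\[
    v(G_m)=v(B)+nm\quad\text{and}\quad e(G_m)=e(B)+\alpha nm.
\]
Each new vertex has at least $a$ neighbours in $B$, so $G_m$ is $a$-connected.
Sending the new vertices to the neighbour of $z$ extends the homomorphism $B\to R$ to $G_m$. Hence $\chi(G_m)=\chi(R)$, and $G_m$ is triangle-free whenever $R$ is.

For a non-negative kernel $W$ and $\x=(x_1,\ldots,x_{a+1})$, let $A(\x)$ be the density of $B$ with each $z_j$ rooted at $x_j$. Then
\begin{align}\label{book}
    t(G_m,W)=\int A(\x)P(\x)^m\,d\x,
\end{align}
where
\[
    P(\x):=\bigg(\int\prod_{j=1}^{a}W(x_j,y)\,dy\bigg)^{n-n'}\bigg(\int\prod_{j=1}^{a+1}W(x_j,y)\,dy\bigg)^{n'}.
\]
The next lemma plays the role of~\cite[Lemma~2.1]{KL22}. It shows that a bound for a fixed number of pages passes to all larger books.

\begin{lemma}\label{Jensen}
Let $W$ be a non-negative kernel and write $t_m:=t(G_m,W)$.
\begin{enumerate}[(i)]
    \item If $1\leq t_2\leq t_3$, then $t_m\geq 1$ for all $m\geq 2$.
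    \item If $W$ is a graphon and $m\geq s\geq 1$, then $t_m\geq t_s^{m/s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{book} and the Cauchy--Schwarz inequality, $t_m^2\leq t_{m-1}t_{m+1}$. Under the assumption in (i), induction then gives $t_2\leq t_3\leq t_4\leq\cdots$.
If $W$ is a graphon, then $0\leq A\leq 1$, so $t_m\geq\int (AP^s)^{m/s}\geq t_s^{m/s}$ by Jensen's inequality.
\end{proof}

We shall also use the fact that positivity of densities is preserved under homomorphisms.

\begin{lemma}\label{positive}
Let $\phi$ be a homomorphism from $H$ to $F$, let $v\in V(F)$, and let $Z\subseteq[0,1]$ be measurable. If $F$ has positive density in a graphon $W$ with $v$ restricted to $Z$, then $H$ has positive density in $W$ with all vertices of $\phi^{-1}(v)$ restricted to $Z$.
\end{lemma}
\begin{proof}
Adding a twin of a vertex, with the same restriction, squares the integral over that vertex when the other variables are fixed. It therefore keeps the density positive. The graph $H$ is a subgraph of the graph obtained from $F$ by adding enough twins of each vertex.
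\end{proof}

For a graphon $W$, let $X(W)$ be the set of all $x$ such that $R$ has positive density with $z$ rooted at $x$.
To find many copies of $G_m$, it is enough to find points of large degree in this set.

\begin{lemma}\label{growth}
Let $W$ be a graphon and let $\rho>0$. If $\int W(x,y)^\alpha dy>\rho$ for all $x$ in a subset of $X(W)$ of positive measure, then $t(G_s,W)>\rho^{ns}$ for some $s\geq1$.
\end{lemma}
\begin{proof}
There are $\rho'>\rho$ and a set $Z\subseteq X(W)$ of positive measure on which $\int W(x,y)^\alpha dy\geq\rho'$.
By H\"older's inequality, every $x\in Z$ satisfies
\[
    P(x,\ldots,x)=\Big(\int W(x,y)^a\,dy\Big)^{n-n'}\Big(\int W(x,y)^{a+1}\,dy\Big)^{n'}\geq(\rho')^n.
\]
Choose $\delta>0$ such that $\theta:=(\rho')^n-\alpha n\delta>\rho^n$. As $L^1[0,1]$ is separable, we may shrink $Z$, keeping its measure positive, so that $\|W(x,\cdot)-W(x',\cdot)\|_1\leq\delta$ for all $x,x'\in Z$.
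Changing the $\alpha n$ factors in the definition of $P$ one at a time gives $P(\x)\geq\theta$ for all $\x\in Z^{a+1}$.
By Lemma~\ref{positive}, the integral of $A$ over $Z^{a+1}$ is positive. Hence $t(G_s,W)=\Omega(\theta^s)$ by~\eqref{book}.
\end{proof}

The theorems follow from two propositions, whose proofs we defer. The first supplies the graph $R$ and deals with every colouring other than the random one. Put
\[
    \rho_*:=\min_{1\leq j<k}(\ell-1)^{-j}(k-j)^{-\alpha}.
\]

\begin{proposition}\label{global}
Let $0<\varepsilon<1$ and $\rho:=\min\{k^{-\alpha},(1-\varepsilon)\rho_*\}$. There is a connected triangle-free graph $R$ with chromatic number $\ell$ and a leaf $z$ such that the following holds. Every $k$-colouring $(W_1,\ldots,W_k)$ that is not random has a colour $i$ for which $\int W_i(x,y)^\alpha dy>\rho$ on a subset of $X(W_i)$ of positive measure.
\end{proposition}

The second deals with colourings close to the random one. It is a monotone form of the local Sidorenko inequalities of Lov\'asz~\cite{L11} and of Fox and Wei~\cite{FW17}.

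\begin{proposition}\label{local}
Let $H\subseteq H'$ be triangle-free graphs such that $H'$ has a $4$-cycle that is not contained in $H$. For every $M\geq1$, there is $\delta>0$ such that $t(H',W)\geq t(H,W)$ for every kernel $W$ with $0\leq W\leq M$, $\int W=1$, and $t(C_4,W-1)\leq\delta$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{rate}]
Only the constructions remain. By approximating $\alpha$ from above and passing to a diagonal sequence, we may assume that $\alpha>1$ is rational.
Take $\varepsilon$, $\rho$, and $R$ as in Proposition~\ref{global}. We claim that, for all large $m$,
\begin{align}\label{lower}
    c_k(G_m)\geq k^{1-e(B)}\rho^{nm}.
\end{align}
Suppose not. Then, for infinitely many $m$, there is a $k$-colouring $(W_1^m,\ldots,W_k^m)$ for which $\sum_i t(G_m,W_i^m)$ is smaller than the right-hand side of~\eqref{lower}. Here the superscript $m$ is an index. We may assume that these colourings converge to a $k$-colouring $(W_1,\ldots,W_k)$.

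Suppose first that the limit is not random. Proposition~\ref{global} and Lemma~\ref{growth} give $i$ and $s$ with $t(G_s,W_i)>\rho^{ns}$. The same inequality then holds for $W_i^m$ when $m$ is large. By Lemma~\ref{Jensen}(ii), $t(G_m,W_i^m)\geq\rho^{nm}$, which is a contradiction.

Suppose next that the limit is random, and let $p_{i,m}:=\int W_i^m$. Then $p_{i,m}\to1/k$ and $t(C_4,W_i^m/p_{i,m}-1)\to0$ for each $i$.
As $\alpha>1$, every page has a vertex adjacent to both $z_1$ and $z_2$. Hence $G_2$ contains a $4$-cycle and $G_3$ contains one that is not in $G_2$.
We apply Proposition~\ref{local} with $M=2k$ to an edgeless subgraph of $G_2$ together with $G_2$, and to the pair $G_2\subseteq G_3$. It shows that, for large $m$, each kernel $W_i^m/p_{i,m}$ satisfies the assumption of Lemma~\ref{Jensen}(i). By convexity,
\[
    \sum_{i=1}^k t(G_m,W_i^m)\geq\sum_{i=1}^k p_{i,m}^{e(G_m)}\geq k^{1-e(G_m)}=k^{1-e(B)}k^{-\alpha nm}\geq k^{1-e(B)}\rho^{nm}.
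\]
This is again a contradiction, so~\eqref{lower} holds.

If $\alpha>\alpha(k,\ell)$, then $(\ell-1)^{-j}>(1-1/k)^{\alpha j}\geq(1-j/k)^\alpha$ for $1\leq j<k$. That is, $\rho_*>k^{-\alpha}$. For small $\varepsilon$ we thus have $\rho=k^{-\alpha}$, and~\eqref{lower} says that $G_m$ is $k$-common. This proves Theorem~\ref{main}(ii).
For general $\alpha$, the bound~\eqref{lower} gives $\liminf_m c_k(G_m)^{1/v(G_m)}\geq\rho$. Letting $\varepsilon\to0$ along a diagonal sequence proves Theorem~\ref{rate}.
\end{proof}

We now prepare for Proposition~\ref{global}.
A graphon that avoids a given graph with chromatic number $\ell$ need not have an independent set of measure anywhere near $1/(\ell-1)$. The following lemma shows that it almost does, provided that the avoided graph is chosen well.

\begin{lemma}\label{core}
Let $0<\beta<1/(\ell-1)$ and $\eta>0$. There is a connected triangle-free graph $J$ with chromatic number $\ell$ such that every graphon $W$ with $t(J,W)=0$ has a set $I$ with $\mu(I)\geq\beta$ and $\int_I W(x,y)\,dy\leq\eta$ for all $x\in I$.
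\end{lemma}
\begin{proof}
We may assume that $\beta':=\beta+\eta<1/(\ell-1)$. Let $N$ be given by the fact on $W$-random graphs above, with $\delta=\eta^2$.
Let $\mathcal F$ consist of all $N$-vertex graphs with independence ratio less than $\beta'$, together with one triangle-free graph with independence ratio less than $\beta'$. The latter exists by~\cite{E59}.
Each graph in $\mathcal F$ has fractional chromatic number greater than $1/\beta'>\ell-1$.

Zhu's theorem~\cite{Z11} states that the fractional chromatic number of the categorical product of two finite graphs is the minimum of their fractional chromatic numbers. The product of all graphs in $\mathcal F$ therefore has chromatic number at least $\ell$. Let $J$ be a minimal subgraph of this product with chromatic number at least $\ell$. Then $J$ is connected, $\chi(J)=\ell$, and $J$ has a homomorphism to every graph in $\mathcal F$. In particular, it is triangle-free.

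Suppose that $t(J,W)=0$. By Lemma~\ref{positive}, $t(F,W)=0$ for all $F\in\mathcal F$. Thus, the $W$-random graph on $N$ vertices almost surely has an independent set of size at least $\beta'N$. With positive probability, it also has cut distance less than $\eta^2$ from $W$. Hence there is a set $I'$ with $\mu(I')\geq\beta'$ and $\int_{I'\times I'}W\leq\eta^2$. The points $x\in I'$ with $\int_{I'}W(x,y)\,dy>\eta$ have measure at most $\eta$, and deleting them gives $I$.
\end{proof}

Fix a vertex $r$ of $J$. As $J$ is connected and not bipartite, there is $g$ such that $J$ has closed walks through $r$ of every length at least $g$.
Let $R_j$ be the graph obtained from $J$ by attaching a path of length $j$ at $r$. We take $R:=R_L$ with $L:=g+\lceil1/\eta\rceil$, and we let $z$ be the far end of the path.
The long path allows us to separate the points outside $X(W)$ from the copies of $J$.

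\begin{lemma}\label{cut}
For every graphon $W$, there is a set $Y$, contained in $X(W)$ up to a null set, such that $J$ has density zero in the restriction of $W$ to the complement $Y^c$, and $\int_Y W(x,y)\,dy\leq\eta$ for all $x\in Y^c$.
\end{lemma}
\begin{proof}
Let $X_j$ be the set of all $x$ such that $R_j$ has positive density with the far end of its path rooted at $x$. Then $X_L=X(W)$ and
\begin{align}\label{neighbour}
    X_{j+1}=\Big\{x:\int_{X_j}W(x,y)\,dy>0\Big\}.
\end{align}
For $s\geq g$, there is a homomorphism $R_s\to J$ that sends the far end to $r$. Applying Lemma~\ref{positive} with $Z=X_0\setminus X_s$ shows that this set is null. By~\eqref{neighbour}, $X_j\setminus X_{j+s}$ is then null for every $j$. In particular, $X_j\setminus X(W)$ is null whenever $j\leq\lceil1/\eta\rceil$.

Let $X_{\leq j}:=X_0\cup\cdots\cup X_j$. Choose $1\leq j\leq\lceil1/\eta\rceil$ with $\mu(X_{\leq j}\setminus X_{\leq j-1})\leq\eta$ and put $Y:=X_{\leq j}$.
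As $X_0\subseteq Y$, the graph $J$ has density zero on $Y^c$. If $x\in Y^c$, then $W(x,\cdot)$ vanishes almost everywhere on $X_{\leq j-1}$ by~\eqref{neighbour}, so $\int_YW(x,y)\,dy\leq\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{global}]
Choose $\beta<1/(\ell-1)$ close to $1/(\ell-1)$, and then $\eta>0$ small, so that $\gamma:=2k\eta\beta^{-2k}$ satisfies
\begin{align}\label{parameters}
    \gamma<1\quad\text{and}\quad(1-\gamma)^\alpha\big((\ell-1)\beta\big)^k>1-\varepsilon.
\end{align}
Let $J$ and $R$ be as above. Consider a $k$-colouring $(W_1,\ldots,W_k)$ that is not random, and let $T:=X(W_1)\cap\cdots\cap X(W_k)$.

Suppose first that $\mu(T)>0$. By strict convexity, $\sum_i\int W_i(x,y)^\alpha dy\geq k^{1-\alpha}$, with equality only if $W_i(x,\cdot)=1/k$ almost everywhere for every $i$.
If equality held for almost all $x\in T$, then every $W_i$ would equal $1/k$ almost everywhere on $T\times[0,1]$. Placing all the vertices of $R$ other than $z$ in $T$ would then show that $T$ has full measure, so the colouring would be random.
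Hence the inequality is strict on a subset of $T$ of positive measure. It follows that, for some $i$, we have $\int W_i(x,y)^\alpha dy>k^{-\alpha}\geq\rho$ on a subset of $T$ of positive measure.

\medskip

Now suppose that $\mu(T)=0$. Let $Y_i$ be the set given by Lemma~\ref{cut} for $W_i$. Call a colour $i$ \emph{bad} for $x$ if $x\notin Y_i$, and let $b(x)$ be the number of colours that are bad for $x$. Then $b\geq1$ almost everywhere.
We shall find a large set on which each point hardly uses its bad colours.

Define weights $w_0,\ldots,w_k$ on $[0,1]$, starting from $w_0:=1$, such that $w_i$ takes values in $\{0\}\cup[1,\beta^{-i}]$.
Given $w_{i-1}$, apply Lemma~\ref{core} to the restriction of $W_i$ to $Y_i^c$, with the probability measure proportional to $w_{i-1}\,d\mu$. This probability space is isomorphic to $[0,1]$, and $J$ has density zero there. We obtain $I_i\subseteq Y_i^c$ such that
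\begin{align}\label{independent}
    \int_{I_i}w_{i-1}\geq\beta\int_{Y_i^c}w_{i-1}
    \qquad\text{and}\qquad
    \int_{I_i}W_i(x,y)w_{i-1}(y)\,dy\leq\eta\beta^{-k}\ \text{ for all }x\in I_i.
\end{align}
If $\int_{Y_i^c}w_{i-1}=0$, take $I_i=\emptyset$ instead. Now put
\[
    w_i:=w_{i-1}\cdot\big(\one_{Y_i}+\beta^{-1}\one_{I_i}\big).
\]
By~\eqref{independent}, $\int w_i\geq\int w_{i-1}$, so $\int w_k\geq1$. Moreover, $w_k=\beta^{-b}\,\one_S$, where $S:=\bigcap_i(Y_i\cup I_i)$.
Let $j\geq1$ be the largest value that $b$ takes on a subset of $S$ of positive measure. Then $1\leq\int w_k\leq\beta^{-j}\mu(S)$, that is,
\begin{align}\label{size}
    \mu(S)\geq\beta^j.
\end{align}

Consider $x\in S$ with $b(x)=j$. If $i$ is bad for $x$, then $x\in I_i$. As $S\subseteq Y_i\cup I_i$ and $w_{i-1}\geq1$ on $S$, Lemma~\ref{cut}, \eqref{independent}, and~\eqref{size} give
\[
    \int_SW_i(x,y)\,dy\leq\eta+\eta\beta^{-k}\leq\frac{\gamma}{k}\,\mu(S).
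\]
The colours that are not bad for $x$ therefore contribute at least $(1-\gamma)\mu(S)>0$ to the degree of $x$ in $S$. Hence $j<k$, and there is a colour $i$ with $x\in Y_i$ such that the average of $W_i(x,\cdot)$ over $S$ is at least $(1-\gamma)/(k-j)$. By Jensen's inequality, \eqref{size}, and~\eqref{parameters},
\[
    \int W_i(x,y)^\alpha dy\geq\mu(S)\left(\frac{1-\gamma}{k-j}\right)^\alpha
    >(1-\varepsilon)(\ell-1)^{-j}(k-j)^{-\alpha}\geq\rho.
\]
The points $x$ under consideration have positive measure, so one colour $i$ works for a set of them of positive measure. As $Y_i\setminus X(W_i)$ is null, this completes the proof.
\end{proof}

It remains to prove Proposition~\ref{local}. We follow the scheme of Lov\'asz~\cite{L11}: expand around the constant kernel, show that only complete bipartite subgraphs matter, and add these up by convexity.

\begin{proof}[Proof of Proposition~\ref{local}]
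We may assume that $V(H)=V(H')$. All implicit constants depend only on $H'$ and $M$, and $\|\cdot\|$ denotes the $L^2$-norm.
Let $U:=W-1$ and let $\sigma$ be the norm of $U$ as an operator on $L^2[0,1]$, so that $\sigma^4\leq t(C_4,U)\leq\delta$. Put
\[
    u_s(x_1,\ldots,x_s):=\int\prod_{i=1}^sU(x_i,y)\,dy
    \qquad\text{and}\qquad D:=\|u_1\|^2+\|u_2\|^2.
\]
We have $\|u_1\|\leq\sigma$ and $\|u_2\|^2=t(C_4,U)\leq\sigma^2\|U\|^2$, so $D=O(\sigma^2)$. Since $\|u_s\|^2=\int u_2^s$, we also have $\|u_s\|^2=O(D)$ for $2\leq s\leq v(H')$, and the same bound is trivial for $s=1$.

Expand $t(H,W)=1+\sum_Ft(F,U)$, where $F$ ranges over the subgraphs of $H$ with at least one edge and no isolated vertices, and do the same for $H'$.
A single edge contributes $\int U=0$. Any other $F$ has two non-adjacent vertices $v$ and $v'$, as it is triangle-free. Integrating over these two first and using the Cauchy--Schwarz inequality gives
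\[
    |t(F,U)|=O\big(\|u_{\deg_F v}\|\,\|u_{\deg_F v'}\|\big)=O(D).
\]
In particular, a disconnected $F$ contributes $O(D^2)=O(\sigma D)$.

Suppose that $F$ is connected but not complete bipartite. Being triangle-free, it contains an induced path $v_1v_2v_3v_4$. Fix the variables outside this path. Integrating over $x_{v_1}$ gives a value of $u_{\deg_F v_1}$, which is a function $f$ of $x_{v_2}$ alone. Likewise, integrating over $x_{v_4}$ gives a value of $u_{\deg_F v_4}$, which is a function $f'$ of $x_{v_3}$ alone.
The only factor that involves both $x_{v_2}$ and $x_{v_3}$ is $U(x_{v_2},x_{v_3})$, so the integral over these two variables is $O(\sigma\|f\|\,\|f'\|)$. Integrating over the fixed variables and using the Cauchy--Schwarz inequality again gives
\[
    |t(F,U)|=O\big(\sigma\|u_{\deg_F v_1}\|\,\|u_{\deg_F v_4}\|\big)=O(\sigma D).
\]

We are left with the complete bipartite subgraphs that have at least two edges. For a non-empty set $Q$ of vertices, let $d_H(Q)$ be the number of its common neighbours in $H$. Let $\omega_Q:=1$ if $|Q|=1$ and $\omega_Q:=1/2$ otherwise, and let $\psi_d(u):=(1+u)^d-1-du$. Since $t(K_{s,b},U)=\int u_s^b$,
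\begin{align}\label{expansion}
    t(H,W)=1+\sum_{Q}\omega_Q\int\psi_{d_H(Q)}(u_{|Q|})+O(\sigma D).
\end{align}
Indeed, the sum counts a star once, from its centre, and any other complete bipartite subgraph once from each side. The same formula holds for $H'$.

Note that $\psi_0=\psi_1=0$. We claim that, for $1\leq d,s\leq v(H')$,
\begin{align}\label{step}
    \int(\psi_{d+1}-\psi_d)(u_s)\geq\tfrac12\|u_s\|^2-O(\sigma D).
\end{align}
We have $(\psi_{d+1}-\psi_d)(u)=u^2\sum_{i=0}^{d-1}(1+u)^i$. This is at least $u^2/2$ if $u\geq-3/2$, and it is $O(u^2)$ for bounded $u$.
On the other hand,
\[
    1+u_s(x_1,\ldots,x_s)+\sum_Iu_{|I|}(x_I)=\int\prod_{i=1}^sW(x_i,y)\,dy\geq0,
\]
where $I$ ranges over the non-empty proper subsets of $\{1,\ldots,s\}$ and $x_I=(x_i)_{i\in I}$. Thus, $u_s<-3/2$ forces $\sum_Iu_{|I|}(x_I)^2\geq2^{-s-2}$. In all cases, therefore,
\[
    (\psi_{d+1}-\psi_d)(u_s)\geq\tfrac12u_s^2-O\Big(\sum_Iu_s^2\,u_{|I|}(x_I)^2\Big).
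\]
Given $I$, choose $i\notin I$. As a function of $x_i$, $u_s$ is the image under $U$ of a bounded function, so $\int u_s^2\,dx_i=O(\sigma^2)$. Hence $\int u_s^2\,u_{|I|}(x_I)^2=O(\sigma^2D)$, which proves~\eqref{step}.

Finally, $d_{H'}(Q)\geq d_H(Q)$ for every $Q$. Let $v_1v_2v_3v_4$ be a $4$-cycle in $H'$ with $v_1v_2\notin E(H)$. For both $Q=\{v_1\}$ and $Q=\{v_1,v_3\}$, we have $d_{H'}(Q)>d_H(Q)$ and $d_{H'}(Q)\geq2$. By~\eqref{expansion} and~\eqref{step},
\[
    t(H',W)-t(H,W)\geq\tfrac12\|u_1\|^2+\tfrac14\|u_2\|^2-O(\sigma D)\geq\big(\tfrac14-O(\delta^{1/4})\big)D,
\]
which is non-negative if $\delta$ is small enough.
\end{proof}

\section{Concluding remarks}

Equality in Theorem~\ref{main}(i) holds for odd cycles when $k=2$ and $\ell=3$, and it is impossible when $\alpha(k,\ell)$ is irrational. We do not know whether it can hold when $k=2$ and $\ell-1\geq4$ is a power of two.

The graphs $G_m$ are sparse only on average, as almost all their edges meet the vertices $z_1,\ldots,z_{a+1}$. This is what allows Lemma~\ref{growth} to produce many copies of $G_m$ from a set of arbitrarily small measure. It would be interesting to know whether the threshold changes when such vertices are ruled out.

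\begin{question}
Is there a constant $C$ such that, for every $\ell$, some connected common graph with chromatic number $\ell$ has average degree at most $C\log\ell$ and maximum degree at most $\ell^{C}$?
\end{question}

Besides a different bipartite piece, a positive answer along our lines would need a much smaller substitute for the graph $J$ in Lemma~\ref{core}.

\end{document}
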